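\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A short proof of the Solymosi--Zahl estimate using curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solymosi and Zahl showed that an irreducible algebraic surface contains $O(N^{12/7})$ points of a product of three $N$-element sets of real numbers, unless it is an axis-parallel cylinder or encodes additive group structure. We give a short proof of this theorem, including its asymmetric form. For very unequal sets, that form needs an additional term for axis-parallel lines in the surface, which we supply.

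The original proof rests on the analysis by Raz, Sharir, and de Zeeuw of common components in a family of algebraic curves. We replace this analysis with two applications of Rolle's theorem and a system of four linear equations. Apart from elementary algebra and calculus, we use only Milnor's bound on connected components and the crossing lemma.
\end{abstract}

\section{Introduction}
A non-zero polynomial of degree $d$ in $k$ variables has at most $dN^{k-1}$ zeros on a product of $k$ sets of size at most $N$. This is the Schwartz--Zippel lemma. For $k=3$, the order of magnitude $N^2$ is attained by polynomials that omit a variable, and also by $x+y+z$ on suitable arithmetic progressions. The second example survives a change of variable in each coordinate separately, which leads to the following definition. We use the precise formulation of \cite[Theorem 1.1(ii)]{RSZ}, and write $Z(f)$ for the complex zero set of $f$.

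\begin{defn}\label{groupDefn}
An irreducible polynomial $f\in\CC[x,y,z]$ \emph{encodes additive group structure} if every point of $Z(f)$, outside an algebraic set of dimension at most one, has a neighborhood $U_1\times U_2\times U_3\subset\CC^3$ on which
\[
f(x,y,z)=0\quad\Longleftrightarrow\quad \phi_1(x)+\phi_2(y)+\phi_3(z)=0
\]
for some injective analytic functions $\phi_i\colon U_i\to\CC$.
\end{defn}

Extending work of Elekes and R\'onyai \cite{ER}, Elekes and Szab\'o \cite{ES} proved that every irreducible trivariate polynomial outside these two classes obeys a bound $O(N^{2-c})$ with $c>0$. Raz, Sharir, and de Zeeuw \cite{RSZ} obtained $c=1/6$, and Solymosi and Zahl \cite[Theorem 1.4]{SZ} obtained $c=2/7$ for sets of real numbers. Our purpose is to give a simpler proof of the last result. Throughout, implicit constants depend only on $d=\deg f$.

\begin{thm}[Solymosi--Zahl]\label{mainThm}
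Every irreducible $f\in\CC[x,y,z]$ has at least one of the following properties.
\begin{itemize}
\item[(A)] Whenever $A,B,C\subset\RR$ are finite and $|A|\leq|B|\leq|C|$,
\begin{equation}\label{mainBound}
|(A\times B\times C)\cap Z(f)|\leq \ell|C|+O\big((|A||B||C|)^{4/7}+|B||C|^{1/2}\big),
\end{equation}
where $\ell$ is the number of lines $\{(a,b)\}\times\CC$, with $(a,b)\in A\times B$, that lie in $Z(f)$.
\item[(B)] One of the variables $x,y,z$ does not appear in $f$.
\item[(C)] $f$ encodes additive group structure.
\end{itemize}
\end{thm}

\begin{rem}
The term $\ell|C|$ is the exact number of grid points on the $\ell$ lines. It is not displayed in \cite{SZ}. If (B) fails, then the coefficients of $f$ as a polynomial in $z$ have no common factor, so $\ell\leq d^2$ by B\'ezout's theorem. Hence \eqref{mainBound} is the bound of \cite{SZ} verbatim whenever $|C|\lesssim|B|^2$, and also whenever $\ell=0$. This includes sets of equal size, and polynomials of the form $F(x,y)-z$.

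In the remaining case the term cannot be dropped. The polynomial $f=x^2+xz-y$ vanishes on all of $\{0\}\times\{0\}\times C$, while the rest of \eqref{mainBound} is $O(|C|^{4/7})$. It does not satisfy (B). Nor does it satisfy (C), since that would make $f_x/f_z=(2x+z)/x$ locally equal to $\phi_1'(x)/\phi_3'(z)$.
\end{rem}

\subsection{Relation to earlier proofs}
\paragraph{The difficulty.} In the framework of \cite{SSS,RSZ}, two zeros $(a,b,c)$ and $(a',b',c)$ of $f$ give an incidence between the point $(b,b')$ and a plane curve indexed by $(a,a')$. The idea of \cite{SZ} is to use only pairs with $a'$ close to $a$ and $b'$ close to $b$. We keep both ideas, and describe closeness by blocks of consecutive elements, as in \cite{DPS,Raz}. The obstacle to an incidence bound is that many of the curves, or of their duals, might share a component. In \cite{SZ} this is handled by quoting \cite[Proposition 2.5]{RSZ}. That proposition is the main step of \cite{RSZ}, and its proof occupies a section of algebraic geometry concerning a four-dimensional variety in $\CC^8$.

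\paragraph{The simplification.} We do not use that proposition, and we have no need for dual curves or Zariski closures. Instead we write down a rational function $\lambda$, and use only pairs of zeros at which $\lambda$ takes different values. One application of Rolle's theorem shows that there are many such pairs. A second shows that the resulting arcs through two given points correspond to non-singular solutions of a polynomial system, so there are $O(1)$ of them. This is enough for Sz\'ekely's crossing number argument \cite{Sze}; see also \cite{PS}.

The individual computations have precedents. Lemma \ref{flatLem} is the derivative test of \cite{ER} and \cite[Lemma 33]{ES}; see \cite{Mak} for a recent treatment. The quantity $\kappa$ tested there is essentially the Blaschke curvature of a $3$-web, which Raz and Zahl \cite{RZ} used in the discretized version of the problem. The Jacobian in Lemma \ref{arcLem} was used by Tao \cite{Tao} and in \cite{RSZ}. Our contribution is the use of $\lambda$ to make this Jacobian non-singular at \emph{every} pair of distinct points of an arc, so that its zero set never has to be studied.

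\paragraph{Tools.} We quote two classical results.

\begin{thm}[Milnor \cite{Mil}]\label{milnorThm}
A subset of $\RR^n$ defined by polynomial equations of degree at most $D$ has at most $D(2D-1)^{n-1}$ connected components.
\end{thm}

A condition $q\neq0$ can be written as $wq=1$ with a new variable $w$. Thus a set defined by $O(1)$ conditions $q=0$ or $q\neq 0$, of degree $O(1)$ in $O(1)$ real variables, has $O(1)$ components. In particular, it has $O(1)$ isolated points.

\begin{thm}[Crossing lemma \cite{ACNS,Lei}]\label{crossingThm}
Every plane drawing of a simple graph with $v$ vertices and $e\geq 4v$ edges has at least $e^3/(100v^2)$ crossings.
\end{thm}

Here a crossing is a pair of edges together with a point interior to both.

\section{Finding close pairs on a curved surface}\label{pairsSec}
Fix an irreducible $f$ that does not satisfy (B), and non-empty sets $A,B,C$ as in (A). Let $G$ be the set of points of $(A\times B\times C)\cap Z(f)$ that lie on none of the $\ell$ lines. At most $d$ points of $G$ lie above each $(a,b)$. Assuming that (C) fails, we must prove
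\begin{equation}\label{goal}
|G|\lesssim(|A||B||C|)^{4/7}+|B||C|^{1/2}.
\end{equation}

Put $\Delta=f_xf_yf_z$. Its three factors are non-zero and have degree less than $d$, so $f$ does not divide $\Delta$. Near a point where $\Delta\neq0$, the surface $Z(f)$ is an analytic graph $y=g(x,z)$, and $g_x=-f_x/f_y$ and $g_z=-f_z/f_y$ are non-zero. Differentiation along the surface in the coordinates $(x,z)$ is given by
\[
D_x=\partial_x-\frac{f_x}{f_y}\partial_y,\qquad D_z=\partial_z-\frac{f_z}{f_y}\partial_y.
\]
Define the rational functions
\begin{equation}\label{threeFunctions}
\rho=\frac{f_x}{f_z},\qquad \lambda=\frac{D_z\rho}{\rho},\qquad \kappa=D_x\lambda.
\end{equation}
On the graph we have $\rho=g_x/g_z$ and $\kappa=\partial_x\partial_z\log(g_x/g_z)$. By the quotient rule, $\Delta\lambda$ and $\Delta^3\kappa$ are polynomials of degree $O(1)$. Hence $h=\Delta^4\kappa$ is a polynomial of degree $O(1)$, and it is non-zero exactly where $\Delta\neq0$ and $\kappa\neq0$. The next two lemmas allow us to discard its zeros.

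\begin{lem}\label{flatLem}
If $f$ divides $h$, then $f$ encodes additive group structure.
\end{lem}
\begin{proof}
The set $Z(f)\cap Z(\Delta)$ has dimension at most one. Near any other point of $Z(f)$ we have $\partial_x\partial_z\log(g_x/g_z)=0$, so $g_x/g_z=u'(x)/v'(z)$ for some analytic functions $u,v$ with non-vanishing derivatives. In the local coordinates $(u,v)$ this reads $g_u=g_v\neq0$. Thus locally $g=w(u+v)$ with $w'\neq0$, and $Z(f)$ is given by $u(x)-w^{-1}(y)+v(z)=0$.
\end{proof}

\begin{lem}\label{curveLem}
If $q\in\CC[x,y,z]$ has degree $O(1)$ and $f$ does not divide $q$, then $|G\cap Z(q)|\lesssim|B|$.
\end{lem}
\begin{proof}
Since $f$ is irreducible and involves $z$, the resultant of $f$ and $q$ with respect to $z$ is a non-zero polynomial in $x,y$ of degree $O(1)$. It vanishes at $(a,b)$ whenever $(a,b,c)\in G\cap Z(q)$. By the Schwartz--Zippel lemma it has $O(|B|)$ zeros in $A\times B$, and at most $d$ points of $G$ lie above each.
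\end{proof}

If $f$ is not a constant multiple of a real polynomial, then it does not divide the polynomial $\bar f$ obtained by conjugating its coefficients. Since $G\subset Z(\bar f)$, Lemma \ref{curveLem} then gives \eqref{goal}. So from now on we assume that $f$ is real and that (C) fails. The two lemmas give
\begin{equation}\label{discard}
|G\setminus S|\lesssim|B|,\qquad\text{where}\quad S=\{p\in\RR^3\colon f(p)=0,\ h(p)\neq0\}.
\end{equation}

\begin{defn}
A pair $(p,p')\in S\times S$ is \emph{admissible} if $p$ and $p'$ have the same $z$-coordinate and $\lambda(p)\neq\lambda(p')$.
\end{defn}

Let $t\geq1$ be an integer, to be chosen later. Cut $A$ into at most $t$ blocks of consecutive elements, each of size at most $\lceil|A|/t\rceil$. Write $a\sim a'$ if $a$ and $a'$ are distinct elements of the same block. There are at most $|A|(\lceil|A|/t\rceil-1)\leq|A|^2/t$ such ordered pairs. Do the same for $B$, obtaining at most $|B|^2/t$ pairs $b\sim b'$.

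We use Rolle's theorem in the following form: if a smooth real function on a connected one-dimensional manifold has no critical point, then the manifold is an open interval and the function is strictly monotone along it.

\begin{lem}\label{proximityLem}
There are at least $|G\cap S|-O(t|C|)$ admissible pairs of points $(a,b,c),(a',b',c)\in G$ with $a\sim a'$ and $b\sim b'$.
\end{lem}
\begin{proof}
For $c\in C$, the slice $S\cap\{z=c\}$ is a one-dimensional manifold with local coordinate $x$. It has $O(1)$ components by Theorem \ref{milnorThm}. Along the slice, $dy/dx=g_x\neq0$ and $d\lambda/dx=\kappa\neq0$. So $x$, $y$, and $\lambda$ are strictly monotone on each component.

Suppose a component contains $n$ points of $G$, and list them in order. Any two consecutive points form an admissible pair, and they differ in both $x$ and $y$. As we run through the list, the block of $x$ changes at most $t-1$ times, and so does the block of $y$. Hence at least $n-2t$ consecutive pairs have $a\sim a'$ and $b\sim b'$. Now sum over the $O(|C|)$ components.
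\end{proof}

\section{From crossing numbers to the main estimate}
For $a,a'\in\RR$, let
\[
\alpha_{a,a'}=\big\{(y,y',z)\in\RR^3\colon \text{the pair }(a,y,z),\ (a',y',z)\text{ is admissible}\big\}.
\]
After clearing denominators in the condition on $\lambda$, we see from Theorem \ref{milnorThm} that $\alpha_{a,a'}$ has $O(1)$ components. Locally it is given by $y=g(a,z)$ and $y'=\tilde g(a',z)$, where $g$ and $\tilde g$ describe $S$ near the two points. So it is a one-dimensional analytic manifold with local coordinate $z$. Since $dy/dz=g_z\neq0$, each component is the graph of an analytic map $y\mapsto(y',z)$ on an open interval.

We call the projection of such a component to the $(y,y')$-plane an \emph{arc}. Each arc is labeled by $(a,a')$ and by its component, and arcs with different labels are counted separately even if they overlap or coincide. Every point of an arc has a unique lift to the corresponding component.

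\begin{lem}\label{arcLem}
\leavevmode
\begin{itemize}
\item[(i)] Any two distinct points of $\RR^2$ lie on $O(1)$ common arcs.
\item[(ii)] The intersection of any two arcs has $O(1)$ isolated points.
\end{itemize}
\end{lem}
\begin{proof}
(i) Consider the function $r=\rho(a,y,z)/\rho(a',y',z)$ on $\alpha_{a,a'}$. By \eqref{threeFunctions} and admissibility,
\[
\frac{d}{dz}\log|r|=\lambda(a,y,z)-\lambda(a',y',z)\neq0.
\]
Therefore $r$ is injective on each component.

Fix distinct points $(b_1,b_1')$ and $(b_2,b_2')$. Suppose that an arc coming from $\alpha_{a,a'}$ contains both, and let $(b_i,b_i',c_i)$ be their lifts. The values $r_1,r_2$ of $r$ at these lifts are different. The quadruple $(a,a',c_1,c_2)$ determines the arc, and it solves the system
\begin{equation}\label{system}
f(x,b_i,z_i)=0,\qquad f(x',b_i',z_i)=0\qquad(i=1,2)
\end{equation}
in the four unknowns $(x,x',z_1,z_2)$. Let $(\xi,\xi',\zeta_1,\zeta_2)$ be in the kernel of the Jacobian matrix at this solution. Dividing each row by the corresponding value of $f_z$, we get
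\[
\rho(a,b_i,c_i)\,\xi+\zeta_i=0,\qquad \rho(a',b_i',c_i)\,\xi'+\zeta_i=0\qquad(i=1,2).
\]
Thus $\xi'=r_1\xi=r_2\xi$. This forces $\xi=\xi'=0$, and then $\zeta_1=\zeta_2=0$. By the inverse function theorem, the solution is isolated. By Theorem \ref{milnorThm}, the system \eqref{system} has $O(1)$ isolated real solutions.

(ii) Suppose the arcs come from $\alpha_{a,a'}$ and $\alpha_{\tilde a,\tilde a'}$. The components of these manifolds are relatively open, and each is a graph over an interval of the $y$-axis. So an isolated point of the intersection of the arcs lifts to an isolated point of
\[
\{(y,y',z,\tilde z)\in\RR^4\colon (y,y',z)\in\alpha_{a,a'},\ (y,y',\tilde z)\in\alpha_{\tilde a,\tilde a'}\}.
\]
There are $O(1)$ such points, again by Theorem \ref{milnorThm}.
\end{proof}

The next lemma is Sz\'ekely's argument \cite{Sze}. We include it to show that overlapping arcs do no harm.

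\begin{lem}\label{incidenceLem}
The number of incidences between a finite set $P\subset\RR^2$ and a finite set $\Gamma$ of arcs satisfies
\[
I(P,\Gamma)\lesssim|P|^{2/3}|\Gamma|^{2/3}+|P|+|\Gamma|.
\]
\end{lem}
\begin{proof}
Along each arc of $\Gamma$, join consecutive points of $P$. This draws at least $I(P,\Gamma)-|\Gamma|$ edges, none of which has a point of $P$ in its interior. By Lemma \ref{arcLem}(i), each pair of points is joined $O(1)$ times. Keep one edge for each joined pair. We obtain a simple graph with $e$ edges, where $I(P,\Gamma)\lesssim e+|\Gamma|$.

Each edge is the graph of an analytic function over a compact interval. If two edges have infinitely many common points, then they agree over the intersection of their intervals. Neither has a vertex in its interior, so they have the same endpoints, and only one of them was kept. Hence two distinct remaining edges meet in a finite set, and each of their crossings is an isolated point of the intersection of their arcs. By Lemma \ref{arcLem}(ii), there are $O(|\Gamma|^2)$ crossings. Theorem \ref{crossingThm} now gives $e\lesssim|P|+|P|^{2/3}|\Gamma|^{2/3}$.
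\end{proof}

\begin{proof}[Proof of Theorem \ref{mainThm}]
It remains to prove \eqref{goal}. If $|C|>|B|^2$, then $|G|\leq d|A||B|\leq d|B||C|^{1/2}$. So suppose that $|C|\leq|B|^2$.

Let $P=\{(b,b')\colon b\sim b'\}$, and let $\Gamma$ consist of the arcs coming from the sets $\alpha_{a,a'}$ with $a\sim a'$. Then $|P|\leq|B|^2/t$ and $|\Gamma|\lesssim|A|^2/t$. Each pair from Lemma \ref{proximityLem} gives a point $(b,b',c)\in\alpha_{a,a'}$, and hence an incidence between $P$ and $\Gamma$. Different pairs give different incidences, because the arc determines $(a,a')$ and the lift of $(b,b')$ determines $c$. Combining \eqref{discard} with Lemmas \ref{proximityLem} and \ref{incidenceLem}, and using $|A|\leq|B|\leq|C|$, we get
\begin{equation}\label{withT}
|G|\lesssim t|C|+I(P,\Gamma)\lesssim t|C|+\Big(\frac{|A||B|}{t}\Big)^{4/3}+\frac{|B|^2}{t}.
\end{equation}
Choose $t=\lceil\tau\rceil$, where
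\[
\tau=\frac{(|A||B||C|)^{4/7}+|B||C|^{1/2}}{|C|}.
\]
Since $|C|\leq|B|^2$, we have $\tau\geq1$, so the term $t|C|$ is at most twice the right side of \eqref{goal}. Since $t\geq(|A||B|)^{4/7}|C|^{-3/7}$, the second term on the right of \eqref{withT} is at most $(|A||B||C|)^{4/7}$. Since $t\geq|B||C|^{-1/2}$, the third is at most $|B||C|^{1/2}$. This proves \eqref{goal}.
\end{proof}

\end{document}
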